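\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=145mm,textheight=195mm]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\id}{id}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thm}{Theorem}

\theoremstyle{remark}
\newtheorem*{remk}{Remark}

\title[The Artin--Springer theorem by a reflection]{The Artin--Springer
  theorem in Schur index $2$\\ by a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, uniform in the characteristic, that an
anisotropic generalized quadratic form over a quaternion division
algebra $Q$ stays anisotropic over the function field of the conic of
$Q$ and over extensions of odd degree. Taking commutators with a
quaternion $i+tj\in Q(t)$ turns the given form into an ordinary
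quadratic form over the subfield that this quaternion generates. One
reflection shows that the latter form is anisotropic, and both
assertions follow.
\end{abstract}

\maketitle

By the Artin--Springer theorem~\cite{Sp}, a field extension of odd
degree cannot make an anisotropic quadratic form isotropic. It is not
known whether this is true in general for the generalized quadratic
forms over division algebras that describe algebraic groups of
type~$\mathsf{D}$. The problem is surveyed in~\cite{BQM}, and Galois
extensions are treated in the recent preprint~\cite{N2}. Over
quaternion algebras the answer is positive, and it comes with a
statement on generic splitting. The purpose of this note is to
simplify the proof of this result, which we state at the level of
generality of~\cite{QT}.

\begin{thm}
  Let $k$ be a field of any characteristic, $Q$ a quaternion division
  algebra over $k$, and $F$ the function field of the Severi--Brauer
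  conic of $Q$. An anisotropic generalized quadratic space over $Q$ is
  anisotropic over $F$, and over every extension of $k$ of odd degree.
\end{thm}

In characteristic different from~$2$ the theorem is due to
Parimala--Sridharan--Suresh~\cite{PSS}. They combine the excellence of
$F/k$ with the fact that $F$ makes no new skew-hermitian form over $Q$
hyperbolic. The counterparts of these two results in
characteristic~$2$ are in~\cite{MT} and~\cite{BD}.

Two direct proofs have been found since.
Qu\'eguiner-Mathieu and Tignol~\cite{QT}, following a method of
Rost~\cite{R}, pass to a quadratic form over $F$ by Morita equivalence
and lower the degree of an isotropic vector in a filtered module of
Laurent polynomials. Nokhodkar~\cite{N1} proves the assertion on odd
degree without using $F$. By means of the Amer--Brumer theorem he
obtains a polynomial vector that solves a pair of quadratic equations
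over $k(t)$. He lowers its degree with a substitution in $Q[t]$, which
is checked on a quaternion basis, separately in characteristic~$2$ and
in the other characteristics. In both proofs the degree reduction
starts with an orthogonal projection onto the leading coefficient, and
continues with a computation of the next coefficient.

Our proof rests on one observation: Nokhodkar's pair of equations is
a \emph{single quadratic form} over a quadratic subfield $E$ of
$Q(t)$, and this form is given by a commutator. The degree is then
lowered by passing from one root of a quadratic polynomial to the
other, with no projection and no coordinates. Moreover, both parts of
the theorem follow by extending scalars from $E$, so that neither
Morita equivalence nor the Amer--Brumer theorem is needed. The only
result on quadratic forms that we quote is the classical
Artin--Springer theorem.

Several ingredients are borrowed. Lemma~\ref{lem:key} is in substance
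\cite[Th.~3.5]{N1}, and its proof opens in the same way, with the
leading coefficient of a polynomial solution of least degree. The
analogy with Vieta jumping is noted in~\cite[Rem.~3.6]{N1}. The step
that replaces the computations of~\cite{QT} and~\cite{N1} is the
reflection argument devised by Brumer~\cite{Br} for pencils of
quadratic forms; see also~\cite[Th.~17.14]{EKM}. Finally, taking the
component of a quaternionic form with respect to a quadratic subfield
is a classical device, see~\cite[Ch.~10]{Sch}.

Definitions are recalled in~\S\,\ref{sec:qf}. The field $E$ and the
quadratic form are constructed in~\S\,\ref{sec:comm}, and the theorem
is proved in~\S\,\ref{sec:proof}.

\subsection*{Notation}
Throughout, $k$, $Q$ and $F$ are as in the theorem. The conjugation of
a quaternion algebra is written $y\mapsto\overline y$; thus
$\overline y+y=\Trd(y)$ and $\overline y\,y=\Nrd(y)$ are central. The
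Severi--Brauer conic $C$ of $Q$ is a geometrically integral curve over
$k$, which becomes isomorphic to the projective line over every field
that splits $Q$, see~\cite[\S\,1.C]{BoI}.

\section{Generalized quadratic forms}
\label{sec:qf}

We follow the conventions of~\cite[\S\,1.1]{QT}. Let $V$ be a
finite-dimensional right $Q$-vector space. A $k$-bilinear map
$s\colon V\times V\to Q$ is \emph{sesquilinear} if
\[
  s(vx,wy)=\overline x\,s(v,w)\,y
  \qquad\text{for $v$, $w\in V$ and $x$, $y\in Q$.}
\]
Put $s^\dag(v,w)=\overline{s(w,v)}$. The \emph{generalized quadratic
form} $[s]$ is the class of $s$ modulo the maps $r+r^\dag$ with $r$
sesquilinear. The pair $(V,[s])$ is a \emph{generalized quadratic
space} if $s-s^\dag$ is nonsingular; we shall have no use for this
condition.

For a field extension $L/k$, let $s_L$ be the $L$-bilinear extension
of $s$ to $V\otimes_kL$, with values in $Q\otimes_kL$. Whether or not
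$L$ splits $Q$, the form $[s]$ is called \emph{isotropic over $L$} if
\[
  s_L(u,u)\in L\qquad\text{for some nonzero $u\in V\otimes_kL$,}
\]
and \emph{anisotropic over $L$} otherwise. In particular, $[s]$ is
anisotropic (over $k$) if and only if $s(v,v)\notin k$ for every
nonzero $v\in V$. We fix $V$ and $s$ from now on.

\section{A splitting field and the commutator map}
\label{sec:comm}

Choose any two elements $i$, $j\in Q$ that do not commute, and put
$c=ij-ji\in Q^\times$. The subalgebra they generate is a
noncommutative division algebra of dimension dividing~$4$, so it is
$Q$. Hence only the elements of $k$ commute with both $i$ and $j$.

Let $t$ be a central indeterminate. We write $Q[t]\subset Q(t)$ and
$V[t]\subset V(t)$ for the scalar extensions of $Q$ and $V$ to
$k[t]\subset k(t)$, and keep the letter $s$ for the extension of $s$
to $V(t)$. On $Q[t]$ and $V[t]$, $\deg$ is the usual degree in $t$,
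with $\deg0=-\infty$. Since $Q[t]$ has no zero divisors, $Q(t)$ is a
quaternion division algebra over $k(t)$. Let
\[
  \omega=i+tj\qquad\text{and}\qquad E=k(t)+k(t)\,\omega\subset Q(t).
\]
As $\omega j-j\omega=c\neq0$, the set $E$ is a quadratic field
extension of $k(t)$ that does not contain $j$, so $Q(t)=E\oplus jE$.
The field $E$ is stable under conjugation. It splits $Q$, because left
multiplication defines a homomorphism $Q\otimes_kE\to\End_E(Q(t))$
between simple $E$-algebras of dimension~$4$.

Define a $k(t)$-linear map $\pi$ on $Q(t)$ by
\begin{equation}
  \label{eq:pi}
  \pi(y)=c^{-1}(\omega y-y\omega)
  =c^{-1}(iy-yi)+t\,c^{-1}(jy-yj).
\end{equation}

\begin{prop}
  \label{prop:pi}
  The map $\pi$ takes its values in $E$, and
  $\pi(\overline x\,y\,z)=\pi(y)\,xz$ for $x$, $z\in E$ and
  $y\in Q(t)$.
\end{prop}

\begin{proof}
  The map $\delta(y)=\omega y-y\omega$ is $E$-linear on both sides,
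  with $\delta(1)=0$ and $\delta(j)=c$. Hence
  $\delta(Q(t))=\delta(E\oplus jE)=cE$, which is the first assertion.
  Since $\overline\omega\omega$ and $\overline\omega+\omega$ are
  central,
  \[
    \overline\omega\,\delta(y)-\delta(y)\,\omega
    =y\,\bigl(\overline\omega\omega-(\overline\omega+\omega)\omega
    +\omega^2\bigr)=0.
  \]
  By $k(t)$-linearity, $\overline x\,\delta(y)=\delta(y)\,x$ for all
  $x\in E$. Therefore
  $\delta(\overline x\,y\,z)=\overline x\,\delta(y)\,z=\delta(y)\,xz$.
\end{proof}

Regard $V(t)$ as an $E$-vector space through right multiplication. By
Proposition~\ref{prop:pi}, the map $(v,w)\mapsto\pi(s(v,w))$ is an
$E$-bilinear form on $V(t)$. So
\[
  q\colon V(t)\to E,\qquad q(v)=\pi\bigl(s(v,v)\bigr)
\]
is an ordinary quadratic form over $E$, with polar form
$b_q(v,w)=\pi\bigl(s(v,w)+s(w,v)\bigr)$. It is visible
from~\eqref{eq:pi} that
\begin{equation}
  \label{eq:deg}
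  q(v),\ b_q(v,w)\in Q[t]\quad\text{and}\quad
  \deg q(v)\leq2\deg v+1\qquad\text{for $v$, $w\in V[t]$.}
\end{equation}

\begin{prop}
  \label{prop:ext}
  Let $L/k$ be a field extension, and let $M$ be a field that contains
  $E\otimes_kL$ as a subring. If $[s]$ is isotropic over $L$, then $q$
  is isotropic over $M$.
\end{prop}

\begin{proof}
  Let $u=\sum_\alpha v_\alpha\otimes\lambda_\alpha\in V\otimes_kL$ be
  nonzero, with $s_L(u,u)\in L$. The inclusions
  \[
    V\otimes_kL\;\subset\;V(t)\otimes_kL
    =V(t)\otimes_E(E\otimes_kL)\;\subset\;V(t)\otimes_EM
  \]
  make $u$ a nonzero vector in the space of $q_M$. Since $\pi(1)=0$,
  \[
    q_M(u)=\sum_{\alpha,\beta}\pi\bigl(s(v_\alpha,v_\beta)\bigr)
    \otimes\lambda_\alpha\lambda_\beta
    =(\pi\otimes\id_L)\bigl(s_L(u,u)\bigr)=0.\qedhere
  \]
\end{proof}

\section{Proof of the theorem}
\label{sec:proof}

\begin{lemma}
  \label{lem:key}
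  If $[s]$ is anisotropic, then $q$ is anisotropic.
\end{lemma}

\begin{proof}
  Suppose $q$ is isotropic. After clearing denominators, we may choose
  a nonzero $v\in V[t]$ with $q(v)=0$, of least possible degree $d$.
  Write
  \[
    v=e\,t^d+w\qquad\text{with $0\neq e\in V$, $w\in V[t]$ and
    $\deg w<d$,}
  \]
  and put $y=s(e,e)\in Q$. By~\eqref{eq:pi}, the coefficient of
  $t^{2d+1}$ in $q(v)$ is $c^{-1}(jy-yj)$, so $y$ commutes with $j$.
  Since $[s]$ is anisotropic, $y\notin k$, so $y$ does not commute
  with $i$. Thus $q(e)=c^{-1}(iy-yi)$ is a \emph{nonzero constant}:
  it lies in $Q^\times$.

  Now consider the quadratic polynomial
  \[
    q(eX+w)=q(e)X^2+b_q(e,w)X+q(w)\in E[X].
  \]
  One of its roots is $t^d$. The other root $x\in E$ satisfies
  \[
    t^d+x=-q(e)^{-1}b_q(e,w)\qquad\text{and}\qquad
    t^d\,x=q(e)^{-1}q(w).
  \]
  In view of~\eqref{eq:deg}, the first equation gives $x\in Q[t]$, and
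  the second gives $\deg x<d$, because $\deg q(w)\leq2d-1$. So $ex+w$
  is a zero of $q$ in $V[t]$ of degree less than $d$. By minimality,
  $ex+w=0$. But then $v=e\,(t^d-x)$ with $t^d-x\neq0$, whence
  $q(v)=q(e)(t^d-x)^2\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the theorem]
  Assume $[s]$ is anisotropic, so that $q$ is anisotropic by
  Lemma~\ref{lem:key}. Let $L$ be either $F$ or an extension of $k$ of
  odd degree. By Proposition~\ref{prop:ext}, it is enough to find a
  field $M\supset E\otimes_kL$ over which $q$ stays anisotropic.

  If $L=F=k(C)$, then $E\otimes_kF$ is a domain with field of
  fractions $M=E(C)$. Since $E$ splits $Q$, the field $M$ is a rational
  function field in one variable over $E$. The form $q_M$ is
  anisotropic, for the leading coefficient of a polynomial isotropic
  vector would be an isotropic vector of $q$.

  If $[L:k]$ is odd, then $M=E\otimes_kL=E\otimes_{k(t)}L(t)$ is a
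  field, because $[E:k(t)]=2$ is prime to $[L(t):k(t)]=[L:k]$. Its
  degree over $E$ is $[L:k]$. Hence $q_M$ is anisotropic by the
  Artin--Springer theorem: over any field, an anisotropic quadratic
  form, singular or not, stays anisotropic over extensions of odd
  degree~\cite[Cor.~18.5]{EKM}.
\end{proof}

\begin{remk}
  The following comments explain the proof but are not used in it.
  The vector $ex+w$ in Lemma~\ref{lem:key} is
  $v-e\,q(e)^{-1}b_q(e,v)$, the image of $v$ under the reflection
  along its own leading coefficient. As for the field $E$, take $i$
  separable over $k$ and $j$ such that $ji=\overline\imath\,j$. The
  minimal polynomial of $\omega$ over $k(t)$ is then
  $X^2-\Trd(i)X+\Nrd(i)-j^2t^2$, which is an affine equation of $C$.
  Thus $E$ is a copy of $F$ inside $Q(t)$.
\end{remk}

\end{document}
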